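# The bridge number of a tunnel number one knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho and McCullough showed that the cabling sequence of an unknotting tunnel confines the bridge number of the knot to a finite list of values. We determine the value. We give an exact formula for the bridge number of every tunnel number one knot in terms of the slope and binary invariants of any of its tunnels. For a knot in (1,1)-position, the bridge number is one more than the least number of intersections of the knot with two meridian disks whose boundaries cross once. We also determine which kinds of level position each tunnel admits, and we prove Cho and McCullough's conjecture that every value in their list occurs.

## 1. Introduction

### Previous results

Write $\operatorname{br}(K)$ for the bridge number of a knot $K\subset S^3$, and $K_\tau$ for the knot of an unknotting tunnel $\tau$.

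By [CM1], every tunnel $\tau$ of a nontrivial knot is obtained from the tunnel of the unknot by a unique sequence of cablings, producing tunnels $\tau_0,\dots,\tau_n=\tau$. Tunnels are classified by their *slopes*
$$m_0=[p_0/q_0]\in\mathbb Q/\mathbb Z\setminus\{0\},\qquad m_j=q_j/p_j\in\mathbb Q\quad(1\le j\le n),\qquad\text{all }q_j\text{ odd},$$
together with a sequence of *binary invariants*. All such data occur. Methods for computing the invariants are given in [CM3, I].

The binary invariants determine a number $\ell\ge1$ such that $\tau_0,\dots,\tau_{\ell-1}$ are (1,1)-tunnels and the remaining $\tau_j$ are not. The (1,1)-tunnels are also called *simple* or *semisimple*, and the others are called *regular*.

Goda, Scharlemann and Thompson [GST] proved that a tunnel can be moved into a level sphere of a minimal bridge position, either as an arc or as an eyeglass. Using this and [ST], Cho and McCullough [CM2] proved their Tunnel Leveling Addendum. Put $b_j=\operatorname{br}(K_{\tau_j})$. The numerical content of the Addendum is:

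* $b_0=2$, and $b_j-b_{j-1}\in\{0,1\}$ for $0<j<\ell$.
* If $\tau$ is regular, then $\operatorname{br}(K_\tau)=F_\tau(b_{\ell-2},b_{\ell-1})$. Here $F_\tau$ is an explicit linear function depending only on the binary invariants (see Section 2).

Their Bridge Number Set Theorem follows: for regular $\tau$, the bridge number is one of the $2\ell-2$ numbers
$$F_\tau(a,b),\qquad 2\le a\le b\le a+1\le \ell+1. \tag{1}$$
Their sharp minimum and maximum bridge number theorems also follow.

These results do not say which of the differences $b_j-b_{j-1}$ equal $1$. In [CM2, Remark 6.4] it is conjectured that all the values (1) occur. This is verified there for $\ell\le3$, and $\ell+1$ of the values are realized for larger $\ell$.

Exact bridge numbers are known for special families, such as torus knots [S] and generic twisted torus knots [BTZ]. To my knowledge, [CM2] has remained the best result valid for all tunnel number one knots.

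### New results

Let $u$ be a rational number with odd numerator. Expand it as a continued fraction $[x_1,x_2,\dots]=x_1+1/(x_2+\cdots)$ by the following rule. Take each term to be the even integer nearest to the current complete quotient, choosing the one nearer to $0$ in a tie. However, as soon as the complete quotient in an even-numbered position is an integer, take that integer as the last term. This gives
$$u=[2a_1,2a_1',\dots,2a_{r-1},2a'_{r-1},2a_r,k], \tag{2}$$
where
$$a_i'\ne0\ \text{ for all } i,\qquad a_i\neq0\ \text{ for } i\ge2,\qquad k\ne0,\qquad k\ne-\operatorname{sgn}a_r. \tag{3}$$

Indeed, the complete quotients in odd positions have odd numerator, so no remainder is zero. Every remainder has absolute value less than $1$, except after a tie, when the process ends with $k=\pm1$ and $a_rk\ge0$. Hence the process terminates and (3) holds. Put
$$\|u\|=\sum_i|a_i|,\qquad \operatorname{alg}(u)=\sum_i a_i,\qquad k(u)=k.$$

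Given a tunnel, choose any representative $p_0/q_0$ of $m_0$. Set $\hat m_0=q_0/p_0$, and $\hat m_j=m_j$ for $j\geq1$. Starting from $w_{-1}=z_{-1}=0$, define for $0\le j<\ell$
$$u_j=\hat m_j-2z_{j-1},\qquad w_j=w_{j-1}+\|u_j\|,\qquad z_j=(-1)^{k(u_j)+1}\bigl(z_{j-1}+\operatorname{alg}(u_j)\bigr). \tag{4}$$
Put $b_{-1}=1$.

**Theorem A (Bridge number formula).** *Let $\tau$ be any tunnel of a nontrivial knot. For $0\le j<\ell$,*
$$b_j=1+\min(b_{j-1},w_j)=1+\min_{-1\le i\le j}\,(w_i+j-i).$$
*This determines $\operatorname{br}(K_\tau)$, which equals $b_{\ell-1}$ if $\tau$ is a (1,1)-tunnel and $F_\tau(b_{\ell-2},b_{\ell-1})$ otherwise.*

Together with [CM2, Theorem 9.1], this also gives the bridge number of every tunnel number one link. For (1,1)-knots the result has a form that does not mention tunnels.

**Theorem B.** *Let $K$ be in 1-bridge position with respect to a genus one Heegaard splitting $S^3=V\cup W$. Then*
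$$\operatorname{br}(K)=1+\min\bigl(|D\cap K|+|E\cap K|\bigr).$$
*The minimum is over meridian disks $D\subset V$ and $E\subset W$, transverse to $K$, whose boundaries miss $K$ and meet each other transversely in one point.*

The next theorem sharpens the Tunnel Leveling Addendum itself. Arc and eyeglass positions are defined in Section 2. Regular tunnels have only arc positions.

**Theorem C.** *For $0\le j<\ell$, the tunnel $\tau_j$ has an arc position if and only if $w_j\ge b_{j-1}$. It has an eyeglass position if and only if $w_j\le b_{j-1}$.*

**Corollary D.** *Fix the binary invariants. Every integer sequence $2=\beta_0,\beta_1,\dots,\beta_{\ell-1}$ with increments in $\{0,1\}$ equals $b_0,\dots,b_{\ell-1}$ for infinitely many tunnels with those binary invariants. In particular, all $2\ell-2$ values in (1) occur.*

Theorem C also corrects one point. The Addendum, as stated in arXiv:0812.1396, says that the level positions of a tunnel are all of one kind, except for some two-bridge torus knots. In fact both kinds occur whenever $w_j=b_{j-1}$; see Section 7. The numerical conclusions of [CM2] are unaffected, as we check in Proposition 2.3.

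The idea of the proof is to identify $w_j$ with a distance in a tree of curves on the twice-marked Heegaard torus (Section 4). This distance counts intersections of the knot with meridian disks (Section 3). It determines the number of bridges needed to make the tunnel a level eyeglass (Section 5).

Continued fractions of the shape (2), and a winding number playing the role of $z_j$, were used in [CM3] to translate between slopes and braids. The trees we use are of the kind studied in [KLS].

## 2. Background

The facts about tunnels and slopes quoted here are from [CM1]. A summary is in [CM3, Sections 3–6].

### Tunnels

Let $H\subset S^3$ be the unknotted genus two handlebody. A tunnel is represented by a nonseparating disk $\tau\subset H$, and $K_\tau$ is a core of $H$ cut along $\tau$.

The disk $\tau$ is *primitive* if it has a *dual disk*, that is, a disk in $\overline{S^3\setminus H}$ whose boundary crosses $\partial\tau$ once. Equivalently, $K_\tau$ is trivial. Each primitive disk belongs to a pair of disjoint primitive disks, and each such pair belongs to a primitive triple. Each member of a primitive pair has a dual disk missing the other member.

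The pairs and triples of disjoint, nonisotopic, nonseparating disks are the vertices of a tree $\mathcal T$, with edges given by inclusion. The vertices containing a given disk $\tau$ span a subtree $\mathcal T_\tau$. The primitive pairs and triples span a subtree $\mathcal T_0$.

For nonprimitive $\tau$, we call the shortest path from $\mathcal T_0$ to $\mathcal T_\tau$ the *principal path*. It starts at a primitive pair, and its successive triples introduce the disks $\tau_0,\dots,\tau_n=\tau$. Its last vertex $\{\lambda,\rho,\tau\}$ is the *principal vertex*, and $\{\lambda,\rho\}$ is the *principal pair*. The (1,1)-tunnels of nontrivial knots are the nonprimitive disks that are disjoint from a primitive disk.

**Lemma 2.1.** *If $\pi$ is primitive and disjoint from a nonprimitive $\tau$, then $\pi$ belongs to every vertex of the principal path of $\tau$.*

*Proof.* The subtree $\mathcal T_\pi$ meets both $\mathcal T_0$ and $\mathcal T_\tau$, so it contains the shortest path between them. ∎

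In this situation, write the initial pair as $\{\pi,\tau_{-1}\}$, and complete it to a primitive triple by a disk $\tau_{-2}$. The principal vertex of $\tau_j$ is then $\{\pi,\tau_{j-1},\tau_j\}$, and $\tau_j\ne\tau_{j-2}$, for $0\le j\le n$.

### Slopes

Let $\mu\cup\{\sigma\}$ be a triple. Cutting $\partial H$ along the pair $\mu$ gives a four-holed sphere. Its essential nonperipheral curves bound the *slope disks* of $\mu$. These are parametrized by $\mathbb Q\cup\{\infty\}$ in the usual way. The *$(\mu;\sigma)$-slope* is this parameter, normalized as follows.

* The disk $\sigma$ has slope $\infty$. The separating slope disks are those whose slopes have even numerator.
* The separating slope disks that meet $\sigma$ in one arc are those whose slopes are even integers. Among them, slope $0$ is given to the one that cuts $H$ into solid tori whose cores have linking number $0$.
* The sign is fixed by the orientation of $\partial H$. Thus there is one handedness of Dehn twist, the same for all $(\mu;\sigma)$, for which the twist $T_\sigma$ about $\partial\sigma$ acts by $s\mapsto s+2$. We always use this handedness.

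The two half twists about the curve of slope $0$ act by $1/s\mapsto 1/s\pm1$.

In the situation of Lemma 2.1, $\hat m_j$ is by definition the $(\{\pi,\tau_{j-1}\};\tau_{j-2})$-slope of $\tau_j$. For $j=0$, the choices of $\tau_{-2}$ give all the representatives of $m_0$.

### Leveling

An *eyeglass* for $K$ is a graph $e\cup U$, where $U$ is a circle disjoint from $K$ and $e$ is an arc joining $K$ to $U$. It represents the tunnel $\tau$ if $H$ is a regular neighborhood of $K\cup e\cup U$ and $\tau$ is the meridian disk of $U$.

**Theorem 2.2** ([GST, ST]; see [CM2, Theorem 4.1]). *Let $\tau$ be nonprimitive, with principal pair $\{\lambda,\rho\}$. Then $K_\tau$ has a minimal bridge position in which the tunnel lies in a level sphere in one of two ways.*

1. *(Arc position.) It is an arc joining two bridges, and its union with $K_\tau$ is the $\theta$-curve dual to $\{\lambda,\rho,\tau\}$.*
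2. *(Eyeglass position.) It is an eyeglass. In this case $K_\lambda$ or $K_\rho$ is trivial.*

The terms *arc position* and *eyeglass position* always include minimality of the bridge position.

**Proposition 2.3** (Cho–McCullough). *With the same notation,*
$$\operatorname{br}(K_\lambda)+\operatorname{br}(K_\rho)-1\le\operatorname{br}(K_\tau)\le\operatorname{br}(K_\lambda)+\operatorname{br}(K_\rho).$$
*Equality holds on the right if and only if $\tau$ has an arc position.*

*Proof.* We recall the argument of [CM2] to show that it does not need the two kinds of position to be mutually exclusive. Lemma 4.2 of [CM2] and its proof give the left inequality. They also show that an arc position forces $\operatorname{br}(K_\tau)\ge\operatorname{br}(K_\lambda)+\operatorname{br}(K_\rho)$.

A *weak* arc position is defined like an arc position, but without minimality. Its *relative bridge counts* are the numbers of maxima of $K_\tau$ lying in $K_\lambda$ and in $K_\rho$. It suffices to show that $\tau$ has a weak arc position with relative counts $\operatorname{br}(K_\lambda)$ and $\operatorname{br}(K_\rho)$. This is clear for tunnels produced by one cabling, which are the upper and lower tunnels of two-bridge knots.

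Suppose it holds for $\tau$. If this weak position is not minimal, then $\tau$ has no arc position. It therefore has an eyeglass position, with $K_\lambda$ trivial, say, and $\operatorname{br}(K_\tau)=\operatorname{br}(K_\rho)$. The relative counts of an eyeglass position are defined in [CM2] to be $1$ and $\operatorname{br}(K_\tau)$.

In either case, $\tau$ has a minimal level position with relative counts $\operatorname{br}(K_\lambda)$ and $\operatorname{br}(K_\rho)$. Let $\tau'$ have principal pair $\{\gamma,\tau\}$, where $\gamma\in\{\lambda,\rho\}$. Efficient cabling [CM2, Proposition 5.3] gives a weak arc position for $\tau'$ in which the relative count of $K_\gamma$ is unchanged, and that of $K_\tau$ is its previous number of bridges. This completes the induction. ∎

In particular, $\operatorname{br}(K_\tau)=\operatorname{br}(K_\lambda)+\operatorname{br}(K_\rho)$ for regular $\tau$. To define $F_\tau(a,b)$, assign $a$ to $\tau_{\ell-2}$ and $b$ to $\tau_{\ell-1}$. Assign to each later $\tau_j$ the sum of the values on its principal pair. Then $F_\tau(a,b)$ is the value assigned to $\tau$, and so $\operatorname{br}(K_\tau)=F_\tau(b_{\ell-2},b_{\ell-1})$.

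## 3. Two trees of curves

Fix a primitive disk $\pi$. Write $H$ as the union of an unknotted solid torus $W$ and a 1-handle with cocore $\pi$. Put $V=\overline{S^3\setminus W}$ and $\Sigma=\partial W$. Let $t\subset V$ be the core of the 1-handle, with endpoints $x,y\in\Sigma$, which we call the marked points.

A dual disk of $\pi$ extends to a disk $\Delta\subset V$ with $\partial\Delta=t\cup\alpha_*$, where $\alpha_*=\Delta\cap\Sigma$ is an arc from $x$ to $y$.

Curves in $\Sigma$ miss $x$ and $y$, and are considered up to isotopy in $\Sigma\setminus\{x,y\}$. A curve that is essential in $\Sigma$ is a *meridian* if it bounds a disk in $W$, and a *longitude* if it bounds a disk in $V$. Let $\mathcal M$ and $\mathcal L$ be the graphs whose vertices are the meridians and the longitudes respectively. Edges join distinct vertices with disjoint representatives, and $d$ denotes graph distance. Adjacent curves cut $\Sigma$ into two annuli, each containing one marked point.

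The meridians are the boundaries of the nonseparating disks of $H$ that are disjoint from and different from $\pi$. We use the same letter for such a disk and its boundary. The barycentric subdivision of $\mathcal M$ is $\mathcal T_\pi$, so $\mathcal M$ is a tree. Some homeomorphism of $(\Sigma,x,y)$ exchanges meridians and longitudes, so $\mathcal L$ is also a tree.

The complement of an arc $\alpha$ from $x$ to $y$ is a once-punctured torus. Thus exactly one meridian and one longitude miss $\alpha$, and they cross once. Conversely, a meridian and a longitude that cross once cut $\Sigma$ into a disk, so they miss a unique such arc.

For a meridian $\tau$, put
$$B(\tau)=\{c\in\mathcal L: c\text{ has geometric intersection number }1\text{ with }\tau\}.$$
This set is in natural bijection with the arcs $\alpha$ from $x$ to $y$ that miss $\tau$. By taking the boundary of a neighborhood of $\alpha$, it is also in natural bijection with the separating slope disks of $\{\pi,\tau\}$.

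Let $c_*$ be the longitude missing $\alpha_*$, and define
$$w(\tau)=d\bigl(c_*,B(\tau)\bigr).$$

Orient $t$, and orient all longitudes coherently. The *height* $h(c)$ of a longitude is the algebraic intersection number of $t$ with a disk in $V$ bounded by $c$. For a suitably oriented small loop $\xi$ about $x$,
$$[c]-[c']=\bigl(h(c)-h(c')\bigr)[\xi]\quad\text{in }H_1(\Sigma\setminus\{x,y\}).$$
To see this, note that the left side is a multiple of $[\xi]$, and read off the coefficient in $H_1(V\setminus t)$.

It follows that adjacent longitudes have heights differing by exactly $1$. Also, let $f$ be a homeomorphism of $(\Sigma,\{x,y\})$ that is isotopic to the identity when the marked points are forgotten. Then $f$ acts on $\mathcal L$, and
$$h\circ f=\pm h+\text{constant}, \tag{5}$$
with the minus sign exactly when $f$ exchanges $x$ and $y$.

**Lemma 3.1.** *For every longitude $c$, the minimum of $|D\cap t|$ over disks $D\subset V$ with boundary $c$ and transverse to $t$ is $d(c_*,c)$.*

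*Proof.* The curve $c_*$ bounds a disk missing $t$, since $t$ can be pushed along $\Delta$ to lie near $\alpha_*$. Given a disk bounded by one longitude, attach the annulus leading to an adjacent longitude and push it into $V$. This adds one intersection with $t$. So the minimum is at most $d(c_*,c)$.

For the converse, take $D$ transverse to $\Delta$. We prove $d(c_*,\partial D)\le|D\cap t|$ by lexicographic induction on $|D\cap t|$ and the number of components of $D\cap\Delta$.

If $D\cap\Delta$ is empty, then $\partial D=c_*$. If it contains a circle, surger $D$ along an innermost disk of $\Delta$ and discard the resulting sphere. This lowers the complexity without changing $\partial D$.

Otherwise, the arcs of $D\cap\Delta$ cut off at least two outermost disks of $\Delta$. Choose one, $\Delta'$, that contains at most one of $x,y$. There are three cases.

*Case 1: $\Delta'\cap\partial\Delta$ lies in the interior of $t$.* Isotope $D$ across $\Delta'$. This removes two points of $D\cap t$ and fixes $\partial D$.

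*Case 2: $\Delta'$ contains $x$ or $y$.* Isotope $D$ across $\Delta'$. This removes one point of $D\cap t$. It pushes $\partial D$ across one marked point, to an adjacent vertex of $\mathcal L$.

*Case 3: $\Delta'\cap\partial\Delta$ lies in the interior of $\alpha_*$.* Boundary-compress $D$ along $\Delta'$. This gives disks $D'$ and $D''$, which can be pushed off $D$, with $|D'\cap t|+|D''\cap t|=|D\cap t|$. Their boundary classes in $H_1(\Sigma)$ lie in $\{0,\pm[\partial D]\}$ and sum to $[\partial D]$. So we may assume that $\partial D'$ is a longitude and that $\partial D''$ bounds a disk $G\subset\Sigma$.

If $G$ contains exactly one marked point, then $D''$ separates the ends of $t$, and so meets $t$. Hence $|D'\cap t|<|D\cap t|$, while $d(\partial D,\partial D')\le1$.

Otherwise $\partial D''$ is null-homologous in $\Sigma\setminus\{x,y\}$. Then $\partial D$ and $\partial D'$ are disjoint and have the same height, so they are isotopic. Moreover, $D'$ has lower complexity than $D$.

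In every case the induction hypothesis gives the required inequality. ∎

## 4. Computing $w(\tau)$

Let $\sigma$ and $\tau$ be adjacent meridians. The $(\{\pi,\tau\};\sigma)$-slopes label the elements of $B(\tau)$ by the rationals with even numerator. Write $c(s)$ for the element with label $s$.

Let $\Phi=T_\sigma T_\tau^{-1}$. Let $\Psi$ be a half twist exchanging $x$ and $y$ along the arc corresponding to $c(0)$. Both maps fix $\tau$, and both are isotopic to the identity on the unmarked torus. They therefore act on $\mathcal L$ and preserve $B(\tau)$. With the appropriate direction for $\Psi$, their actions on slopes are
$$\Phi(s)=s+2,\qquad 1/\Psi(s)=1/s+1.$$

**Lemma 4.1.**

(a) *The set $\Lambda=B(\sigma)\cap B(\tau)$ is a line in $\mathcal L$ with consecutive vertices $c(2i)$, $i\in\mathbb Z$.*

(b) *We have $h(c(0))=0$, $h\circ\Psi=-h$, and $h\circ\Phi=h+\varepsilon$ for some $\varepsilon=\pm1$. In particular, $h(c(2i))=\varepsilon i$.*

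(c) *The set $B(\tau)$ spans a subtree of $\mathcal L$.*

(d) *For each longitude $c$, the meridians $\gamma$ with $c\in B(\gamma)$ span a subtree of $\mathcal M$.*

*Proof.* (a) Choose a longitude $c$ that crosses each of $\sigma$ and $\tau$ once. The corresponding arc from $x$ to $y$ in the complement of $c\cup\tau$ crosses $\sigma$ once, so the label of $c$ is an even integer.

Any curve crossing each of $\sigma$ and $\tau$ once meets each of the two once-marked annuli in a spanning arc. Such an arc is unique up to twisting about the boundary circles. So the curve is $T_\sigma^iT_\tau^j(c)$ for some $i,j$, and it is a longitude exactly when $i+j=0$. Thus $\Lambda$ is the $\Phi$-orbit of $c$.

The map $\Phi$ pushes $x$ once around its annulus, along a loop that crosses $c$ once. Hence $\Phi(c)$ is obtained by pushing $c$ across $x$, and is adjacent to $c$.

(b) Let $\alpha$ be the arc corresponding to $c(0)$. The associated separating disk cuts $H$ into two solid tori. One has core $t\cup\alpha$. The other has a core parallel to $c(0)$. Their linking number is $\pm h(c(0))$, so $h(c(0))=0$. The other assertions follow from (5), since $\Psi$ fixes $c(0)$ and $\Phi$ moves it to a neighbor.

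(c) The group $\langle\Phi,\Psi\rangle$ is transitive on fractions $q/p$ with $q$ even. Indeed, if $q\ne0$, a power of $\Psi$ makes $|p|\le|q|/2$, and then a power of $\Phi$ makes $|q|\le|p|$. Repeating this reaches $0$. Each generator fixes $c(0)$ or moves it to a neighbor, so the orbit $B(\tau)$ is connected.

(d) Apply a homeomorphism exchanging meridians and longitudes to (c). ∎

**Lemma 4.2.** *Let $\sigma'\ne\sigma$ be a meridian adjacent to $\tau$, with $(\{\pi,\tau\};\sigma)$-slope $m$. Put $\Lambda'=B(\tau)\cap B(\sigma')$. Let $z\in\mathbb Z$ and $u=m-2z$. Then*
$$d\bigl(c(2z),\Lambda'\bigr)=\|u\|.$$
*The vertex of $\Lambda'$ nearest to $c(2z)$, regarded as an element of $B(\sigma')$, has $(\{\pi,\sigma'\};\tau)$-slope $2z'$, where*
$$z'=(-1)^{k(u)+1}\bigl(z+\operatorname{alg}(u)\bigr).$$

*Proof.* Expand $u$ as in (2). Put $n_i=2a_i'$ for $i<r$, and $n_r=k$. Define
$$g_1=\Phi^z,\qquad g_{i+1}=g_i\Phi^{a_i}\Psi^{n_i},\qquad g=g_{r+1}.$$
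Since $\Phi^a\Psi^n(s)=2a+1/(n+1/s)$, we have $g(\infty)=2z+u=m$. Thus $g(\sigma)=\sigma'$ and $g(\tau)=\tau$, and so $g\Lambda=\Lambda'$.

The vertices $g_ic(0)$ and $g_{i+1}c(0)=g_ic(2a_i)$ are joined by a segment of length $|a_i|$ in the line $g_i\Lambda$. These segments form a path of length $\|u\|$ from $c(2z)$ to $gc(0)\in\Lambda'$. Only the first segment can have length zero.

We claim that if $a_i\neq0$, the last edge of the $i$th segment does not lie in $g_{i+1}\Lambda$. Apply $(g_i\Phi^{a_i})^{-1}$. The edge then joins $c(0)$ to the vertex with reciprocal slope $-\tfrac12\operatorname{sgn}a_i$. The line becomes $\Psi^{n_i}\Lambda$, in which the neighbors of $c(0)$ have reciprocal slopes $n_i\pm\tfrac12$. So the edge lies in the line only if $n_i=0$ or $n_i=-\operatorname{sgn}a_i$. Both are excluded by (3).

Thus the path does not backtrack, and its last edge, if any, is not in $\Lambda'$. Since $\mathcal L$ is a tree, it is the shortest path from $c(2z)$ to $\Lambda'$.

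It remains to find the new label of $gc(0)$. By Lemma 4.1(b),
$$h\circ g=(-1)^kh+\varepsilon\bigl(z+\operatorname{alg}(u)\bigr).$$
The map playing the role of $\Phi$ for the ordered pair $(\tau,\sigma')$ is
$$\Phi'=T_\tau T_{\sigma'}^{-1}=g\Phi^{-1}g^{-1}.$$
Hence $h\circ\Phi'=h+\varepsilon'$, where $\varepsilon'=(-1)^{k+1}\varepsilon$. Lemma 4.1 for the pair $(\tau,\sigma')$ shows that the label of $gc(0)$ is an even integer $2z'$ satisfying
$$\varepsilon'z'=h(gc(0))=\varepsilon\bigl(z+\operatorname{alg}(u)\bigr).$$
This is the stated formula. ∎

**Proposition 4.3.** *Let $\tau$ be a (1,1)-tunnel with cabling sequence $\tau_0,\dots,\tau_n$, and let $\pi$ be any primitive disk disjoint from $\tau$. Then $w(\tau_j)=w_j$ for $-1\le j\le n$.*

*Proof.* By Lemma 2.1, $\tau_{-2},\tau_{-1},\dots,\tau_n$ is a path without backtracking in $\mathcal M$, so it is a geodesic. Put $B_j=B(\tau_j)$, and let $v_j$ be the vertex of this subtree nearest to $c_*$. We prove by induction that $d(c_*,v_j)=w_j$, and that $v_j$ has $(\{\pi,\tau_j\};\tau_{j-1})$-slope $2z_j$.

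Each of $\tau_{-2}$ and $\tau_{-1}$ has a dual disk missing $\pi$. Such a disk is a meridian disk of $V$ missing $t$, so its boundary is $c_*$ by Lemma 3.1. Hence $v_{-1}=c_*\in B_{-2}\cap B_{-1}$. Since $h(c_*)=0$, its slope is $0$ by Lemma 4.1. This is the case $j=-1$.

Let $j\ge0$. Consecutive $B_i$ intersect, so $B_{-1}\cup\dots\cup B_{j-1}$ spans a subtree. This subtree contains $c_*$ and meets $B_j$, so it contains $v_j$. Thus $v_j\in B_i\cap B_j$ for some $i<j$. By Lemma 4.1(d), $v_j\in B_{j-1}$.

Therefore $v_j$ is the vertex of the line $B_{j-1}\cap B_j$ nearest to $c_*$. Every geodesic from $c_*$ to a vertex of $B_{j-1}$ passes through $v_{j-1}$. So $v_j$ is also the vertex of that line nearest to $v_{j-1}$, and
$$d(c_*,v_j)=d(c_*,v_{j-1})+d(v_{j-1},v_j).$$
Now apply Lemma 4.2 with $(\sigma,\tau,\sigma')=(\tau_{j-2},\tau_{j-1},\tau_j)$ and $z=z_{j-1}$. It gives exactly the recursion (4). ∎

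## 5. Level eyeglasses

**Lemma 5.1.** *Suppose $K=K_\tau$ is in a bridge position with $b$ bridges, and $\tau$ is represented by an eyeglass in a level sphere. Then $w(\tau)\le b-1$, where $w$ is defined using a suitable primitive disk $\pi$ disjoint from $\tau$.*

*Proof.* Let $e\cup U$ be the eyeglass, let $S$ be the level sphere, and let $p=e\cap K$. After a small change of level, sliding $p$ along $K$, we may assume that $S$ is transverse to $K$. Then $|S\cap K|\le2b$.

Let $A$ be a thin annular neighborhood of $e\cup U$ in $S$. Thicken it to an unknotted solid torus $W=A\times[-1,1]$ with $K\cap W=\{p\}\times[-1,1]$. We may take $H=W\cup N(K)$. A meridian disk $\pi$ of $N(K)$ outside $W$ is primitive. We are then in the setting of Section 3, with $t=K\cap V$.

The disk $\tau$ is the product of $[-1,1]$ with a spanning arc of $A$ missing $e$. So the two components of $\overline{S\setminus A}$ are meridian disks of $V$ whose boundaries belong to $B(\tau)$. Since $p\in A$, together they meet $t$ in at most $2b-1$ points. One of them therefore meets $t$ in at most $b-1$ points. Apply Lemma 3.1. ∎

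**Lemma 5.2.** *For every meridian $\tau$, the knot $K_\tau$ has a bridge position with at most $w(\tau)+1$ bridges in which $\tau$ is represented by an eyeglass in a level sphere.*

*Proof.* Call a fibration $\theta:V\to\mathbb R/\mathbb Z$ by meridian disks *good* if $\theta|_t$ has exactly one critical point, a nondegenerate interior minimum. Thus $\theta$ increases along $t$ towards both ends. Call a fiber *regular* if it contains none of $x$, $y$ and the minimum.

*Step 1: straightening.* Let $\theta$ be good and let $D$ be a regular fiber. Let $\gamma\subset\Sigma\setminus\partial D$ be a longitude or an arc from $x$ to $y$. We claim that there is a good fibration such that:

* some regular fiber has boundary $\partial D$ and meets $t$ in $|D\cap t|$ points;
* $\gamma$ lies in a fiber that does not contain the minimum.

Identify $\Sigma\setminus\partial D$ with $\mathbb R\times S^1$, so that $\theta$ is an increasing function of the first coordinate. Choose a compactly supported isotopy $f_s$, $0\le s\le1$, that carries $\gamma$ into a level circle.

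Follow $f_s$ by translation by $Ms$ in the first coordinate. For large $M$, the first coordinates of both $f_s(x)$ and $f_s(y)$ now have positive derivative. Cut off the translation outside a sufficiently large compact set. Then $f_s$ extends to an isotopy of $\Sigma$ that is fixed near $\partial D$. By varying $M$, we may assume that $f_1(\gamma)$ is not at the level of the minimum.

Attach a collar $\Sigma\times[0,1]$ to $V$. Extend $\theta$ to be constant along the collar lines. Extend $t$ by the tracks $(f_s(x),s)$ and $(f_s(y),s)$, smoothing the corners. The extended fibration is good. There is a diffeomorphism from $(V,t)$ to the enlarged pair that restricts to $f_1$ on the boundary. Pulling back the fibration proves the claim.

*Step 2: moving along a path in $\mathcal L$.* Put $w=w(\tau)$, and choose a path $c_*=c_0,c_1,\dots,c_w$ with $c_w\in B(\tau)$. We claim that for each $i$, some good fibration has a regular fiber $D_i$ with $\partial D_i=c_i$ and $|D_i\cap t|\le i$.

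For $i=0$ this holds because $t$ is boundary-parallel. We may take it to be a small U-shaped arc near $\Sigma$, and any fiber missing it has boundary $c_*$.

Given $D_i$, apply Step 1 to make $c_{i+1}$ the boundary of a regular fiber $D_{i+1}$. Move from $D_i$ to $D_{i+1}$ through fibers, in the direction of decreasing $\theta$. We pass exactly one marked point, where the number of intersections with $t$ rises by one. We may also pass the minimum, where it falls by two. Hence $|D_{i+1}\cap t|\le i+1$.

*Step 3: the bridge position.* Let $\alpha$ be the arc from $x$ to $y$ that misses $c_w$ and $\tau$. Then $K=t\cup\alpha$ is $K_\tau$. By Step 1, we may assume that $\alpha$ lies in a fiber.

Let $J\subset\mathbb R/\mathbb Z$ be the interval running upward from the level of the minimum to the level of $\alpha$. For some $\nu$, the fibers outside $J$ meet $K$ in $\nu$ points, and those over the interior of $J$ meet it in $\nu+2$ points. The fiber $D_w$ shows that $\nu\le w$.

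Since $V$ is unknotted, we may isotope it in $S^3$ to a thin tube about a convex curve in a vertical plane, with the fibers as normal disks. Take the curve to consist of two vertical segments and two semicircles. Arrange that $J$ lies within the vertical segment on which $\theta$ increases upward. Push all braiding into the vertical parts, so that $K$ is parallel to the core along the semicircles.

The vertical coordinate on $K$ now has $\nu$ maxima along the upper semicircle and $\nu$ minima along the lower one. Between them it has one further minimum and, above that, the horizontal arc $\alpha$.

Let $U$ be a horizontal circle closely surrounding the tube at the level of $\alpha$. Let $e$ be the horizontal radial segment from $x$ to $U$. Then $U$ is a core of $W$, and $e$ is a radial arc of $W$. So a slight thickening of $H$ is a regular neighborhood of $K\cup e\cup U$. The meridian disk of $U$ corresponds to the unique meridian of $W$ missing $\alpha$, which is $\tau$. Thus $e\cup U$ is a level eyeglass representing $\tau$.

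Finally, bend $\alpha$ slightly upward, fixing its ends, so that it has a single maximum. This puts $K$ in bridge position with $\nu+1\le w+1$ bridges. ∎

## 6. Proofs of the main results

**Proof of Theorems A and C.** Let $0\le j<\ell$. The principal pair of $\tau_j$ consists of $\tau_{j-1}$ and a primitive disk. By Proposition 2.3,
$$b_j\le b_{j-1}+1,\quad\text{with equality if and only if }\tau_j\text{ has an arc position.}$$
By Proposition 4.3, $w(\tau_j)=w_j$ for every choice of $\pi$. So Lemmas 5.1 and 5.2 give
$$b_j\le w_j+1,\quad\text{with equality if and only if }\tau_j\text{ has an eyeglass position.}$$

By Theorem 2.2, at least one of these positions exists. Hence $b_j=1+\min(b_{j-1},w_j)$, and Theorem C follows.

The closed formula follows by induction from $b_{-1}=1+w_{-1}$. The formula for regular tunnels was recalled at the end of Section 2. ∎

**Proof of Theorem B.** Put $t=K\cap V$ and $H=W\cup N(t)$. Since $t$ is boundary-parallel, $H$ is unknotted and the cocore $\pi$ of $N(t)$ is primitive. The arc $K\cap W$ is parallel to an arc in $\Sigma$. Let $\tau$ be the meridian missing that arc, so that $K=K_\tau$.

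Apply Lemma 3.1 to both $(V,t)$ and $(W,K\cap W)$. The minimum in the statement of the theorem then equals
$$\kappa=\min_{\sigma\in\mathcal M}\bigl(w(\sigma)+d(\sigma,\tau)\bigr).$$

We first note that $|\operatorname{br}(K_\sigma)-\operatorname{br}(K_{\sigma'})|\le1$ for adjacent meridians $\sigma,\sigma'$. This is clear if the triple $\{\pi,\sigma,\sigma'\}$ is primitive. Otherwise, the shortest path from this triple to $\mathcal T_0$ lies in $\mathcal T_\pi$, so its next vertex is, say, $\{\pi,\sigma\}$. The triple is then the principal vertex of $\sigma'$, and Proposition 2.3 applies.

Together with Lemma 5.2, this gives, for every meridian $\sigma$,
$$\operatorname{br}(K)\le\operatorname{br}(K_\sigma)+d(\sigma,\tau)\le1+w(\sigma)+d(\sigma,\tau).$$
Thus $\operatorname{br}(K)\le1+\kappa$.

If $\tau$ is primitive, it has a dual disk missing $\pi$. Then $w(\tau)=0$, so $\kappa=0$ and equality holds. Otherwise $\tau=\tau_n$, and Theorem A and Proposition 4.3 give an index $i$ with
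$$\operatorname{br}(K)=1+w_i+n-i=1+w(\tau_i)+d(\tau_i,\tau)\ge1+\kappa.\qquad∎$$

**Proof of Corollary D.** Choose any positive odd integers $k_0,\dots,k_{\ell-1}$, and put
$$m_0=\left[\frac{k_0}{2k_0+1}\right],\qquad m_j=2(\beta_j-1)+\frac1{k_j}\quad(0<j<\ell).$$
Choose the remaining slopes arbitrarily, with odd numerators. By the classification in [CM1], different choices give different tunnels with the prescribed binary invariants.

Put $\beta_{-1}=1$. We claim that $z_j=w_j=\beta_j-1$ and $b_j=\beta_j$. This holds for $j=-1$. If it holds for $j-1$, then the expansion (2) of $u_j$ is
$$u_j=[\,2(\beta_j-\beta_{j-1}),\,k_j\,].$$
Since $k_j$ is odd, (4) gives $z_j=w_j=\beta_j-1$. Theorem A then gives
$$b_j=1+\min(\beta_{j-1},\beta_j-1)=\beta_j.$$
Finally, every pair $(a,b)$ in (1) equals $(\beta_{\ell-2},\beta_{\ell-1})$ for some such sequence. ∎

## 7. Examples

These examples are not used in the proofs.

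**A value left open in [CM2].** For the binary invariants $0011100011100$ we have $\ell=4$, and the list (1) is
$$182,\ 232,\ 273,\ 323,\ 364,\ 414.$$
The value $323=F_\tau(3,4)$ was not shown to occur there. The slopes $[1/3],5,5,7$ give $(b_0,\dots,b_3)=(2,3,3,4)$. So for every tunnel with these binary invariants and these first four slopes, the knot has bridge number $323$.

**Torus knots.** Let $p,q\ge2$ be coprime. Put $P_i=\lceil ip/q\rceil$, and let $i_0$ be the least index with $P_{i_0}>1$. Up to mirror image, one (1,1)-tunnel of the $(p,q)$ torus knot has slopes
$$[1/(2P_{i_0}-1)],\ 2P_{i_0+1}-1,\ \dots,\ 2P_{q-1}-1;$$
see [CM3]. The successive values of both $z_j$ and $w_j$ are the numbers $P_i-1$.

If $p>q$, then $i_0=1$ and $P_i\ge i+1$, so Theorem A gives $q$. If $p<q$, then $P_i-i$ is nonincreasing, so Theorem A gives $P_{q-1}=p$. This recovers Schubert's value $\min(p,q)$.

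**Both kinds of level position.** The tunnel of the $(4,3)$ torus knot with slopes $[1/3],5$ has $w_1=b_0=2$. By Theorem C, it has both an arc position and an eyeglass position with three bridges. The eyeglass position is in fact mentioned in [CM2, Remark 6.4].

**Two tunnels of one knot.** The following are the slopes of the upper and lower tunnels of one (1,1)-position, from the sample computations in [CM3].

| slopes | $w_0,w_1,\dots$ | $b_0,b_1,\dots$ |
|---|---|---|
| $[21/25],\ 341/60,\ -13,\ -13$ | $3,6,6,6$ | $2,3,4,5$ |
| $[16/19],\ -7,\ -7,\ -195/31,\ -5,\ -5$ | $3,3,3,4,4,4$ | $2,3,4,5,5,5$ |

In the first row, take $u_0=-25/4=[-6,-4]$, which gives $z_0=3$. Then
$$u_1=-19/60=[0,-4,2,-2,2,-2,2,-4],$$
which gives $z_1=-6$, and $u_2=u_3=-1=[0,-1]$. Both rows give bridge number $5$, and they must agree because they describe the same knot.
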